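\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bb}{\mathbb}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\nacc}{\mathrm{nacc}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\xd}{\boxtimes^{\Delta}}

\begin{document}
\title{Square principles, coherent Souslin trees, and stationary reflection}
\author{Claude}
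\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson forced a $\square(\kappa)$-sequence that guesses cofinal sets on every stationary set while stationary reflection holds. We show that, at successor cardinals, nearly all of this guessing follows from square itself. If $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and $\square(\lambda^+)$ holds, then there are $\aleph_1$ square sequences such that, on each stationary set, one of them guesses $\lambda^+$ many sets simultaneously. The number $\aleph_1$ is optimal. In particular, these hypotheses yield a uniformly coherent $\lambda^+$-Souslin tree. We also reduce the hypothesis of Lambie-Hanson's theorem at $\aleph_2$ to a Mahlo cardinal, which is optimal, and we characterize $\boxtimes(\kappa)+\diamondsuit(\kappa)$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the strengthenings of $\square(\kappa)$ from which Brodsky and Rinot construct Souslin trees, and the results of Lambie-Hanson \cite{lh} on their compatibility with stationary reflection. We first recall the notions involved.

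Throughout, $\kappa\geq\aleph_2$ is a regular cardinal and $\Lim$ is the set of nonzero limit ordinals below $\kappa$. Stationary subsets of $\kappa$ are taken to be subsets of $\Lim$, and $\NS^+_\kappa$ is the collection of all of them. For a set of ordinals $C$, we write $\acc(C)=\{\alpha\in C\mid \sup(C\cap\alpha)=\alpha>0\}$ and $\nacc(C)=C\setminus\acc(C)$.

\begin{definition}
Let $\chi>1$ be a cardinal. A \emph{coherent family of width $<\chi$} is a sequence $\langle\mathcal C_\beta\mid\beta\in\Lim\rangle$ such that:
\begin{enumerate}
\item $\mathcal C_\beta$ is a nonempty set of fewer than $\chi$ clubs in $\beta$;
\item if $C\in\mathcal C_\beta$ and $\alpha\in\acc(C)$, then $C\cap\alpha\in\mathcal C_\alpha$.
\end{enumerate}
A \emph{thread} is a club $D\subseteq\kappa$ with $D\cap\alpha\in\mathcal C_\alpha$ for all $\alpha\in\acc(D)$. A family as above with no thread is a \emph{$\square(\kappa,<\chi)$-sequence}.
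\end{definition}

When each $\mathcal C_\beta$ is a singleton $\{C_\beta\}$, we call $\vec C=\langle C_\beta\mid\beta\in\Lim\rangle$ a \emph{coherent sequence}. Todorcevic's principle $\square(\kappa)$ says that some coherent sequence has no thread. We say that $\vec C$ \emph{avoids} $E$ if $\acc(C_\beta)\cap E=\emptyset$ for all $\beta$.

A \emph{$\kappa$-Souslin tree} is a tree of height $\kappa$ with no chains or antichains of size $\kappa$. For stationary $S\subseteq\kappa$, $\Refl(S)$ says that every stationary $T\subseteq S$ \emph{reflects}, i.e., that $T\cap\alpha$ is stationary in some $\alpha<\kappa$ of uncountable cofinality. We write $S^\kappa_\theta$ and $S^\kappa_{\neq\theta}$ for the sets of members of $\Lim$ whose cofinality is, respectively is not, $\theta$.

\subsection{Guessing from square}

Say that a club $C$ in $\beta$ \emph{hits} $A$ if $\sup(\nacc(C)\cap A)=\beta$. A \emph{list} is a sequence $\vec A=\langle A_j\mid j<\kappa\rangle$ of cofinal subsets of $\kappa$. For a set of ordinals $D$, let $\suc_\omega(D)=\{\delta\in D\mid 0<\otp(D\cap\delta)<\omega\}$.

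\begin{definition}[Brodsky--Rinot, \cite{br1}]
Let $\mathcal S$ be a nonempty collection of stationary subsets of $\kappa$, and let $\vec C$ be a coherent sequence.
\begin{enumerate}
\item $\vec C$ is a \emph{$\boxtimes^-(\mathcal S)$-sequence} if, for every $S\in\mathcal S$ and every cofinal $A\subseteq\kappa$, there is $\beta\in S$ such that $C_\beta$ hits $A$.
\item $\vec C$ is a \emph{$\xd(\mathcal S)$-sequence} if, for every $S\in\mathcal S$ and every list $\vec A$, there is $\beta\in S$ such that $C_\beta$ hits $A_j$ for all $j<\beta$.
\item $\vec C$ is a \emph{$\boxtimes(\mathcal S)$-sequence} if, for every $S\in\mathcal S$ and every list $\vec A$, there is $\beta\in S$ such that, for all $j<\beta$, there are cofinally many $\alpha<\beta$ with $\suc_\omega(C_\beta\setminus\alpha)\subseteq A_j$.
\end{enumerate}
Each symbol also denotes the assertion that such a sequence exists, and we write $S$ for $\{S\}$. The principle $\boxtimes^-(S,<\chi)$ is the version of (1) for coherent families of width $<\chi$, in which every $C\in\mathcal C_\beta$ must hit $A$.
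\end{definition}

Here $\xd(\mathcal S)$ is our abbreviation for the proxy principle $\mathrm P^-(\kappa,2,\sqsubseteq,\kappa,\mathcal S,2,1)$ of \cite{br1}. Clearly $(3)\Rightarrow(2)\Rightarrow(1)$. In each clause, the existence of one $\beta$ is equivalent to the existence of stationarily many. A $\boxtimes^-(S)$-sequence has no thread $D$, since otherwise no $C_\beta$ would hit $\acc(D)$. A $\boxtimes^-(\NS^+_\kappa)$-sequence hits each cofinal set at club many places, so it is a $\xd(\NS^+_\kappa)$-sequence.

\begin{theorem}[Brodsky--Rinot] \label{br_thm}
Assume $\diamondsuit(\kappa)$.
\begin{enumerate}
\item If $\boxtimes^-(\kappa,<\kappa)$ holds, then there is a $\kappa$-Souslin tree \cite[Proposition 2.2]{br_forcing}.
\item If $\xd(\kappa)$ holds, then there is a uniformly coherent $\kappa$-Souslin tree \cite[Theorem 6.35]{br2}.
\end{enumerate}
\end{theorem}

See \cite{br2} for the definition of uniform coherence. Our starting point is the following answer to a question of Rinot.

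\begin{theorem}[Lambie-Hanson, \cite{lh}] \label{lh_thm}
Relative to large cardinals, $\GCH+\diamondsuit(\kappa)+\boxtimes^-(\NS^+_\kappa)$ is consistent with each of the following:
\begin{enumerate}
\item $\kappa=\aleph_{\omega+1}$ and $\Refl(\kappa)$;
\item $\kappa=\aleph_2$ and $\Refl(S^\kappa_\omega)$;
\item $\kappa$ is the least inaccessible cardinal and $\Refl(\kappa)$.
\end{enumerate}
In contrast, $\boxtimes(\kappa)$ implies the failure of $\Refl(S^\kappa_\omega)$.
\end{theorem}

The sequences in these models are added by forcing, and one may ask how much of their guessing follows from $\square(\kappa)$ outright. The closest results known to us are these.
\begin{itemize}
\item Rinot \cite{rinot_gch} proved that $\GCH+\square(\lambda^+)$ implies $\boxtimes^-(\lambda^+)$ for uncountable $\lambda$. For regular $\lambda$, he obtained a $\lambda^+$-Souslin tree from $\GCH+\square(\lambda^+,<\lambda)$ in \cite{rinot_regular}.
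\item Brodsky and Rinot \cite[Theorems C and 4]{br_dist} obtained $\xd(\lambda^+)$, and hence a uniformly coherent tree, from $\square(\lambda^+)+2^\lambda=\lambda^+$ when $\lambda$ is a singular strong limit cardinal.
\item Rinot \cite[Corollary 5.12]{rinot_ideal} obtained an $\aleph_{n+1}$-Souslin tree from $\square(\aleph_{n+1})$ and $\mathfrak b<2^{\aleph_n}=\aleph_{n+1}$. He obtained a uniformly coherent one if, in addition, $\Refl(S)$ holds for some stationary $S\subseteq S^{\aleph_{n+1}}_\omega$.
\end{itemize}
Recently, Hayut, Rinot, and You \cite{hry} constructed Souslin trees that force such principles to hold. Our main theorem removes all of the additional hypotheses above, and it applies to every stationary set.

\begin{theorem} \label{main_thm}
Suppose $\lambda$ is an uncountable cardinal and $\kappa=\lambda^+=2^\lambda$. The following are equivalent:
\begin{enumerate}
\item $\square(\kappa)$;
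\item $\xd(S)$ holds for every stationary $S\subseteq\kappa$;
\item there is a set of at most $\aleph_1$ coherent sequences that contains a $\xd(S)$-sequence for every stationary $S\subseteq\kappa$.
\end{enumerate}
In particular, $\square(\kappa)$ implies that there is a uniformly coherent $\kappa$-Souslin tree.
\end{theorem}

To our knowledge, the last assertion is new for $\kappa=\aleph_2$ even under $\GCH$, and $\square(\aleph_2)+2^{\aleph_1}=\aleph_2$ was not known to yield any $\aleph_2$-Souslin tree. The proof has two parts. In Section \ref{square_sect}, we obtain $\boxtimes^-(\kappa)$. In Section \ref{simul_sect}, we prove the following theorem, which also applies to inaccessible cardinals.

\begin{theorem} \label{upgrade_thm}
If $\diamondsuit(\kappa)$ and $\boxtimes^-(\kappa)$ hold, then so does clause (3) of Theorem \ref{main_thm}.
\end{theorem}

\begin{remark}
The principle $\boxtimes^-(\NS^+_\kappa)$ of Theorem \ref{lh_thm} is clause (3) with $1$ in place of $\aleph_1$. Proposition \ref{cohen_prop} shows that $\aleph_1$ cannot be lowered even to $\aleph_0$ in Theorem \ref{main_thm}, and that assuming $\GCH+\square_\lambda$ does not help. We do not know whether $\square(\kappa)+\diamondsuit(\kappa)$ implies $\boxtimes^-(\kappa)$ for inaccessible $\kappa$.
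\end{remark}

\subsection{The role of stationary reflection}

Theorem \ref{main_thm} holds whether or not stationary sets reflect. The last assertion of Theorem \ref{lh_thm} shows that $\boxtimes(\kappa)$ behaves differently. We determine exactly how much non-reflection it amounts to in the presence of $\diamondsuit(\kappa)$.

\begin{theorem} \label{xbox_thm}
The following are equivalent:
\begin{enumerate}
\item $\diamondsuit(\kappa)+\boxtimes(\kappa)$;
\item there is $E\subseteq S^\kappa_\omega$ such that $\diamondsuit(E)$ holds and some coherent sequence avoids $E$;
\item $\diamondsuit(\kappa)$ holds, and $\boxtimes(S)$ holds for every stationary $S\subseteq\kappa$.
\end{enumerate}
\end{theorem}

Clause (2) is the hypothesis of Jensen's Souslin tree construction in \cite{jensen}, with $E\subseteq S^\kappa_\omega$. Brodsky and Rinot showed in \cite{br2} that Jensen's hypothesis yields an instance of the proxy principle.

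Clause (2) of Theorem \ref{lh_thm} is proved in \cite{lh} from a weakly compact cardinal. For the weaker principle $\boxtimes^-(\aleph_2)$, a Mahlo cardinal suffices by \cite{hs} and \cite{rinot_gch}. We show that it suffices for the full statement.

\begin{theorem} \label{mahlo_thm}
$\GCH+\boxtimes^-(\NS^+_{\aleph_2})+\Refl(S^{\aleph_2}_\omega)$ is equiconsistent with the existence of a Mahlo cardinal.
\end{theorem}

\section{Combinatorial preliminaries}

We use two facts about diamond. The first is a theorem of Shelah \cite{shelah}. The second is standard, and is proved by guessing pairs $(i,A)$ with $i<\theta$ and $A\subseteq\kappa$.

\begin{fact} \label{diamond_fact}
\begin{enumerate}
\item If $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then $\diamondsuit(S)$ holds for every stationary $S\subseteq S^{\lambda^+}_{\neq\cf(\lambda)}$. In particular, $\diamondsuit(\lambda^+)$ holds.
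\item If $\diamondsuit(E)$ holds and $\theta<\kappa$, then there are pairwise disjoint sets $E_i\subseteq E$, for $i<\theta$, such that each $\diamondsuit(E_i)$ holds.
\end{enumerate}
\end{fact}

Clause (1) of the next lemma is known; the property is called \emph{amenability} in \cite{br_dist}.

\begin{lemma} \label{amenable_lemma}
Let $D\subseteq\Lim$ be club in $\kappa$.
\begin{enumerate}
\item Suppose $\chi<\kappa$ and $\vec{\mathcal C}$ is a $\square(\kappa,<\chi)$-sequence. Then, for club many $\beta$, the set $(D\cap\beta)\setminus C$ is unbounded in $\beta$ for every $C\in\mathcal C_\beta$.
\item Suppose $k<\omega$ and $\vec C^0,\dots,\vec C^k$ are $\square(\kappa)$-sequences. Then, for club many $\beta$, the set $(D\cap\beta)\setminus\bigcup_{n\leq k}C^n_\beta$ is unbounded in $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (1) fails. By Fodor's Lemma, there is $\varepsilon<\kappa$ such that
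\[
U_\beta=\{C\in\mathcal C_\beta\mid D\cap(\varepsilon,\beta)\subseteq C\}
\]
is nonempty for unboundedly many $\beta$. If $C\in U_\beta$ and $\alpha\in\acc(D)\cap(\varepsilon,\beta)$, then $C\cap\alpha\in U_\alpha$. So the sets $U_\alpha$, for $\alpha\in\acc(D)\setminus(\varepsilon+1)$, are the levels of a tree of height $\kappa$ under end-extension. By a theorem of Kurepa (see \cite[Proposition 7.9]{kanamori}), a tree of height $\kappa$ whose levels have size less than a fixed $\chi<\kappa$ has a cofinal branch. The union of this branch is a thread, which is a contradiction.

We prove (2) by induction on $k$. The case $k=0$ follows from (1). Let $D'\subseteq\Lim$ be a club witnessing (2) for $\vec C^0,\dots,\vec C^{k-1}$. By (1), for club many $\beta$ there are unboundedly many $\alpha\in(D'\cap\beta)\setminus C^k_\beta$. For such an $\alpha$, the set $C^k_\beta\cap\alpha$ is bounded in $\alpha$, and each $C^n_\beta\cap\alpha$ with $n<k$ is either bounded in $\alpha$ or equal to $C^n_\alpha$. Hence $(D\cap\alpha)\setminus\bigcup_{n\leq k}C^n_\beta$ is unbounded in $\alpha$.
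\end{proof}

We will often move each non-accumulation point of a club within the gap below it. This is a special case of the postprocessing functions of \cite{br_dist}. When $C$ is understood, we write $\gamma^-$ for $\sup(C\cap\gamma)$.

\begin{definition}
A \emph{selector} is a function $f$ that assigns an ordinal $f(x,\gamma)\in(\sup(x),\gamma]$ to each pair with $x\subseteq\kappa$ and $\sup(x)<\gamma<\kappa$. If $C$ is club in some $\beta\in\Lim$, let
\[
C^f=\acc(C)\cup\{f(C\cap\gamma,\gamma)\mid\gamma\in\nacc(C)\setminus\{0\}\}.
\]
\end{definition}

Since $f(C\cap\gamma,\gamma)\in(\gamma^-,\gamma]$, the set $C^f$ is club in $\beta$, $\acc(C^f)=\acc(C)$, and each $f(C\cap\gamma,\gamma)$ lies in $\nacc(C^f)$. A cofinal set of $\gamma$'s gives a cofinal set of such points. Moreover, $C^f\cap\alpha=(C\cap\alpha)^f$ for $\alpha\in\acc(C)$. Applying $f$ to every club in a coherent family therefore gives a coherent family that is no wider and avoids the same sets. We denote it by $\vec{\mathcal C}^f$ or $\vec C^f$.

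When $\kappa=\lambda^+$, we fix surjections $e_\gamma:\lambda\to\gamma$ for $0<\gamma<\kappa$.

\section{Souslin trees from square} \label{square_sect}

In this section, we obtain $\boxtimes^-$ from square. As in \cite{rinot_gch}, the guessing takes place in the gaps of a given square sequence. We make $\lambda$ successive attempts, each of which uses the counterexamples to the earlier ones. This idea comes from Shelah's proof of Fact \ref{diamond_fact}(1). We count the failures separately in each gap, and this is why no further cardinal arithmetic is needed.

\begin{theorem} \label{attempt_thm}
Suppose $\lambda$ is uncountable, $\kappa=\lambda^+=2^\lambda$, $1<\chi\leq\cf(\lambda)$, and $\vec{\mathcal C}$ is a $\square(\kappa,<\chi)$-sequence. For every stationary $S\subseteq S^\kappa_{\neq\cf(\lambda)}$, there is a selector $f$ such that $\vec{\mathcal C}^f$ witnesses $\boxtimes^-(S,<\chi)$.
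\end{theorem}

\begin{proof}
Suppose not. As $\kappa^\lambda=\kappa$, we can enumerate all functions from $\lambda$ to $\kappa$ as $\langle g_\zeta\mid\zeta<\kappa\rangle$. We define selectors $f_\eta$ and cofinal sets $A_\eta\subseteq\kappa$ by recursion on $\eta<\lambda$.

Suppose $A_\xi$ has been defined for all $\xi<\eta$. For $\varepsilon<\gamma<\kappa$, call an index $i<\lambda$ \emph{$\eta$-viable for $(\varepsilon,\gamma)$} if the function $g=g_{e_\gamma(i)}$ takes all of its values in the interval $(\varepsilon,\gamma)$ and satisfies $g(\xi)\in A_\xi$ for all $\xi<\eta$. Put
\[
f_\eta(x,\gamma)=g_{e_\gamma(i)}(\eta),
\]
where $i$ is the least index that is $\eta$-viable for $(\sup(x),\gamma)$. If there is no such index, put $f_\eta(x,\gamma)=\gamma$. By assumption, we can choose a cofinal $A_\eta\subseteq\kappa$ such that
\begin{equation} \label{failure}
\text{for every }\beta\in S\text{, there is }C\in\mathcal C_\beta\text{ such that }C^{f_\eta}\text{ does not hit }A_\eta.
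\end{equation}
This completes the recursion.

For $\varepsilon<\kappa$, let $\zeta(\varepsilon)$ be such that $g_{\zeta(\varepsilon)}(\eta)=\min(A_\eta\setminus(\varepsilon+1))$ for all $\eta<\lambda$. Let $D$ be the club of $\delta\in\Lim$ such that, for all $\varepsilon<\delta$, we have $\zeta(\varepsilon)<\delta$ and $\mathrm{ran}(g_{\zeta(\varepsilon)})\subseteq\delta$. By Lemma \ref{amenable_lemma}, fix $\beta\in S$ such that $(D\cap\beta)\setminus C$ is unbounded in $\beta$ for all $C\in\mathcal C_\beta$.

\begin{claim}
For each $C\in\mathcal C_\beta$, there are fewer than $\lambda$ many $\eta<\lambda$ such that $C^{f_\eta}$ does not hit $A_\eta$.
\end{claim}

\begin{proof}
The set $B$ of $\gamma\in\nacc(C)$ with $D\cap(\gamma^-,\gamma)\neq\emptyset$ is cofinal in $\beta$. Fix $\gamma\in B$. There is $i_\gamma<\lambda$ with $e_\gamma(i_\gamma)=\zeta(\gamma^-)$, and this index is $\eta$-viable for $(\gamma^-,\gamma)$ for every $\eta$. Let $m(\eta)\leq i_\gamma$ be the least $\eta$-viable index, and let
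\[
W_\gamma=\{\eta<\lambda\mid f_\eta(C\cap\gamma,\gamma)\notin A_\eta\}.
\]
If $\eta\in W_\gamma$, then $m(\eta)$ is not $\eta'$-viable for any $\eta'>\eta$. Thus $m$ is injective on $W_\gamma$, and $|W_\gamma|\leq|i_\gamma+1|$.

Since $\cf(\beta)\neq\cf(\lambda)$, we have $\cf(\beta)<\lambda$, and there is a cofinal $B'\subseteq B$ of size $\cf(\beta)$ on which $\gamma\mapsto i_\gamma$ is bounded below $\lambda$. Then $W=\bigcup_{\gamma\in B'}W_\gamma$ has size less than $\lambda$, and $C^{f_\eta}$ hits $A_\eta$ for all $\eta\in\lambda\setminus W$.
\end{proof}

As $|\mathcal C_\beta|<\cf(\lambda)$, there is a single $\eta<\lambda$ such that $C^{f_\eta}$ hits $A_\eta$ for all $C\in\mathcal C_\beta$. This contradicts \eqref{failure}.
\end{proof}

Together with Fact \ref{diamond_fact}(1) and Theorem \ref{br_thm}(1), this gives the following.

\begin{corollary}
If $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and $\square(\lambda^+,<\cf(\lambda))$ holds, then there is a $\lambda^+$-Souslin tree.
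\end{corollary}

\section{Simultaneous guessing on stationary sets} \label{simul_sect}

In this section, we prove Theorems \ref{upgrade_thm} and \ref{main_thm}. The idea is to make the club at an arbitrary $\delta$ inherit guessing that has already succeeded at ordinals $\alpha<\delta$.

\begin{definition}
A \emph{labeling} of a coherent sequence $\vec C$ is a sequence of functions $\ell_\beta:\nacc(C_\beta)\to\kappa$, for $\beta\in\Lim$, such that $\ell_\alpha\subseteq\ell_\beta$ whenever $\alpha\in\acc(C_\beta)$.
\end{definition}

The recursion in the next lemma is modeled on the constructions of indexed square sequences by Lambie-Hanson \cite{lh} and by Lambie-Hanson and L\"ucke \cite{lhl}. Those constructions can turn non-accumulation points into accumulation points, which destroys guessing. We use the labels to specify which points the $i^{\mathrm{th}}$ sequence must protect from this.

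\begin{lemma} \label{absorb_lemma}
Suppose $\theta<\kappa$ is an infinite regular cardinal, $\vec C$ is a coherent sequence with a labeling $\vec\ell$, and $\langle E_i\mid i<\theta\rangle$ is a sequence of pairwise disjoint, possibly empty, sets avoided by $\vec C$. Then there are coherent sequences $\vec C^i$, for $i<\theta$, such that $\vec C^i$ avoids $E_i$ and, for all $\alpha<\delta$ in $\Lim$, the following holds for all sufficiently large $i<\theta$:
\begin{equation} \label{inherit}
\{\gamma\in\nacc(C_\alpha)\setminus\{0\}\mid\ell_\alpha(\gamma)=i\}\subseteq\nacc(C^i_\delta).
\end{equation}
\end{lemma}

\begin{proof}
Put $C^i_0=\emptyset$. We define clubs $C^i_\beta$ in $\beta$ by recursion on $\beta\in\Lim$, for all $i<\theta$ at once, so that:
\begin{enumerate}
\item[(a)] if $\alpha\in\acc(C^i_\beta)$, then $C^i_\beta\cap\alpha=C^i_\alpha$ and $\alpha\notin E_i$;
\item[(b)] $\acc(C_\beta)\subseteq\acc(C^i_\beta)$;
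\item[(c)] if $\gamma\in\nacc(C_\beta)\setminus\{0\}$ and $\ell_\beta(\gamma)=i$, then $\gamma\in\nacc(C^i_\beta)$;
\item[(d)] each $\alpha\in\Lim\cap\beta$ lies in $\acc(C^i_\beta)$ for all sufficiently large $i$.
\end{enumerate}
The lemma then follows from (a) and (d) at $\delta$, together with (c) at $\alpha$.

\textbf{Case 1: $\acc(C_\beta)$ is unbounded in $\beta$.} Let $C^i_\beta=\bigcup\{C^i_\alpha\mid\alpha\in\acc(C_\beta)\}$. If $\alpha<\alpha'$ are in $\acc(C_\beta)$, then $\alpha\in\acc(C_{\alpha'})\subseteq\acc(C^i_{\alpha'})$. So $C^i_\beta$ is club in $\beta$, and $C^i_\beta\cap\alpha=C^i_\alpha$ for all $\alpha\in\acc(C_\beta)$. Each instance of (a)--(d) follows from the same instance at a large enough $\alpha\in\acc(C_\beta)$.

\textbf{Case 2: $\acc(C_\beta)$ is bounded in $\beta$.} Let $\alpha_0=\max(\acc(C_\beta)\cup\{0\})$. Then $C_\beta\setminus\alpha_0$ has order type $\omega$. Choose $\alpha_0\leq\alpha_1\leq\cdots$ in $(\Lim\cap\beta)\cup\{0\}$ so that every member of $\Lim\cap\beta$ is at most some $\alpha_n$. This sequence is either cofinal in $\beta$ or eventually constant. Call $n<\omega$ \emph{$i$-good} if, for every $m<n$ with $\alpha_m<\alpha_{m+1}$:
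\begin{itemize}
\item $\alpha_m\in\acc(C^i_{\alpha_{m+1}})\cup\{0\}$;
\item $\alpha_{m+1}\notin E_i$;
\item no $\gamma\in C_\beta\cap(\alpha_m,\alpha_{m+1}]$ has $\ell_\beta(\gamma)=i$.
\end{itemize}
Let $B_i=\{\alpha_n\mid n\text{ is }i\text{-good}\}$, and note that $\alpha_0\in B_i$. If $B_i$ is unbounded in $\beta$, let $C^i_\beta=\bigcup_{\alpha\in B_i}C^i_\alpha$. Otherwise, $B_i$ has a largest element $\alpha^*$, and we let
\[
C^i_\beta=C^i_{\alpha^*}\cup\{\alpha^*\}\cup(C_\beta\setminus\alpha^*).
\]
In either event, $C^i_\beta$ is club in $\beta$, and each of its accumulation points is at most some member of $B_i$. Every nonzero $\alpha\in B_i$ satisfies $\alpha\in\acc(C^i_\beta)\setminus E_i$ and $C^i_\beta\cap\alpha=C^i_\alpha$. (For $\alpha=\alpha_0$, we use that $\vec C$ avoids $E_i$.) This gives (a). Since $\alpha_0\in B_i$, it also gives (b), and it gives (c) for $\gamma<\alpha_0$. If $\gamma\in C_\beta$ is above $\alpha_0$ and $\ell_\beta(\gamma)=i$, then $B_i\subseteq\gamma$. So $\alpha^*$ exists and is less than $\gamma$, and $\gamma\in\nacc(C^i_\beta)$. This proves (c).

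For (d), fix $\alpha\in\Lim\cap\beta$ and $n$ with $\alpha\leq\alpha_n$. Then $n$ is $i$-good for all large $i$, because (d) holds below $\beta$, the $E_i$ are pairwise disjoint, and $C_\beta\cap(\alpha_0,\alpha_n]$ is finite. Also, $\alpha\in\acc(C^i_{\alpha_n})\cup\{\alpha_n\}$ for all large $i$. Hence $\alpha\in\acc(C^i_\beta)$ for all large $i$.
\end{proof}

For the rest of this section, assume $\diamondsuit(\kappa)$. Given a labeled coherent sequence and a list $\vec A$, say that $\beta$ \emph{serves} $j$ if
\[
\sup\{\gamma\in\nacc(C_\beta)\cap A_j\mid\ell_\beta(\gamma)=j\}=\beta.
\]
The next two lemmas convert many correct guesses of one set into correct guesses of many sets. Arguments of this kind, without the labels, appear in \cite{br_dist} and \cite{lhr}.

\begin{lemma} \label{book_lemma}
Suppose $\vec C$ is a coherent sequence and $b:[\kappa]^{<\kappa}\to\kappa$. There are a selector $f$ and a labeling of $\vec C^f$ such that, for every list $\vec A$, there is a cofinal $G\subseteq\Lim$ with the following property. If $j<\beta\in\Lim$, $X=\nacc(C_\beta)\cap G$, and $\{\gamma\in X\mid b(X\cap\gamma)=j\}$ is cofinal in $\beta$, then $\beta$ serves $j$ with respect to $\vec C^f$.
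\end{lemma}

\begin{proof}
Fix sets $Z_\gamma\subseteq\gamma\times\gamma$ such that, for each $Z\subseteq\kappa\times\kappa$, we have $Z_\gamma=Z\cap(\gamma\times\gamma)$ for stationarily many $\gamma$. Write $Z^j_\gamma=\{\xi\mid(j,\xi)\in Z_\gamma\}$. Call $\gamma\in\Lim$ \emph{full} if $Z^j_\gamma$ is cofinal in $\gamma$ for all $j<\gamma$. Let $P_\gamma$ be the set of full $\rho<\gamma$ with $Z_\rho=Z_\gamma\cap(\rho\times\rho)$.

Suppose $\sup(x)<\gamma$. If $\gamma$ is full and $j=b(\nacc(x)\cap P_\gamma)$ is less than $\gamma$, let $f(x,\gamma)=\min(Z^j_\gamma\setminus(\sup(x)+1))$ and $l(x,\gamma)=j$. Otherwise, let $f(x,\gamma)=\gamma$ and $l(x,\gamma)=0$. Give the point $f(C_\beta\cap\gamma,\gamma)$ of $C^f_\beta$ the label $l(C_\beta\cap\gamma,\gamma)$. This is a labeling because $\vec C$ is coherent.

Given $\vec A$, let $Z=\{(j,\xi)\mid\xi\in A_j\}$, and let $G$ be the stationary set of full $\gamma$ with $Z_\gamma=Z\cap(\gamma\times\gamma)$. For $\gamma\in G$, we have $P_\gamma=G\cap\gamma$. So, if $\gamma\in X$ and $b(X\cap\gamma)=j<\gamma$, then $f(C_\beta\cap\gamma,\gamma)$ lies in $A_j$ and has label $j$.
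\end{proof}

For use in Section \ref{xbox_sect}, we keep track of avoided sets. Below, the word \emph{admissible} has either one of two meanings, fixed in advance:
\begin{itemize}
\item every coherent sequence is admissible; or
\item for a fixed $E\subseteq\Lim$, a coherent sequence is admissible if it avoids some $E'\subseteq E$ for which $\diamondsuit(E')$ holds.
\end{itemize}
With either meaning, selectors preserve admissibility. By Fact \ref{diamond_fact}(2), whenever we apply Lemma \ref{absorb_lemma} to an admissible sequence, we can and will arrange that every $\vec C^i$ is admissible.

\begin{definition}
Let $\nu<\kappa$ be an infinite cardinal.
\begin{enumerate}
\item A coherent sequence $\vec C$ is \emph{$\nu$-rich} if, for every cofinal $G\subseteq\kappa$, there is $\delta\in\Lim$ with $|\nacc(C_\delta)\cap G|\geq\nu$.
\item If $\kappa=\lambda^+$, then \emph{$\kappa$-rich} means $\lambda$-rich. If $\kappa$ is a limit cardinal, it means that, for every cofinal $G\subseteq\kappa$, there is an infinite cardinal $\delta<\kappa$ with $|\nacc(C_\delta)\cap G|=\delta$.
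\item $(*)_\nu$ asserts that there is an admissible labeled sequence such that, for every list, some $\alpha\in\Lim$ serves all $j<\nu$. The statement $(*)_\kappa$ is the same, with ``all $j<\alpha$'' in place of ``all $j<\nu$.''
\end{enumerate}
\end{definition}

By passing to final segments of the sets in the list, we see that there are unboundedly many $\alpha$ as in (3).

\begin{lemma} \label{rich_lemma}
If $\nu\leq\kappa$ is an infinite cardinal and there is an admissible $\nu$-rich sequence, then $(*)_\nu$ holds.
\end{lemma}

\begin{proof}
Let $\vec C$ be such a sequence. Using G\"odel pairing, fix $\pi:\kappa\to\kappa\times\kappa$ such that, for every infinite cardinal $\mu<\kappa$, each member of $\mu\times\mu$ equals $\pi(\xi)$ for unboundedly many $\xi<\mu$. We apply Lemma \ref{book_lemma} with a suitable $b$; let $G$ be the set that it provides for a given list. If $|\nacc(C_\delta)\cap G|\geq\mu$ and $\alpha$ is the supremum of the first $\mu$ elements of this set, then, by coherence, $X=\nacc(C_\alpha)\cap G$ is cofinal in $\alpha$ and has order type $\mu$.

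Suppose first that $\nu<\kappa$ or that $\kappa$ is a limit cardinal. Let $b(x)$ be the first coordinate of $\pi(\otp(x))$. Any $\alpha$ as above then serves all $j<\mu$. If $\nu<\kappa$, take $\mu=\nu$. If $\nu=\kappa$, take $\mu=\delta=\alpha$.

Suppose now that $\nu=\kappa=\lambda^+$. Let $b(x)=e_\rho(\xi_1)$ if $\pi(\otp(x))=(\xi_0,\xi_1)$, where $\xi_0<\otp(x)$, $\xi_1<\lambda$, and the $\xi_0^{\mathrm{th}}$ element $\rho$ of $x$ is nonzero. Otherwise, let $b(x)=0$. Take $\alpha$ and $X$ as above with $\mu=\lambda$. Given $j<\alpha$, choose $\rho\in X$ above $j$ and $\xi_1<\lambda$ with $e_\rho(\xi_1)=j$. For cofinally many $\gamma\in X$, we have $\pi(\otp(X\cap\gamma))=(\otp(X\cap\rho),\xi_1)$ and hence $b(X\cap\gamma)=j$. So $\alpha$ serves $j$.
\end{proof}

When Lemma \ref{absorb_lemma} has been applied, $H\subseteq\Lim$, and $\delta\in\Lim$, let $H^\delta_k$ be the set of $\alpha\in H\cap\delta$ such that \eqref{inherit} holds for all $i\in[k,\theta)$. The sets $H^\delta_k$, for $k<\theta$, increase with $k$, and their union is $H\cap\delta$.

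\begin{lemma} \label{star_lemma}
If there is an admissible $\boxtimes^-(\kappa)$-sequence, then $(*)_\kappa$ holds.
\end{lemma}

\begin{proof}
We first show how to increase richness.

\begin{claim}
Suppose $\theta<\kappa$ is an infinite regular cardinal and $(*)_\theta$ holds. For every cardinal $\nu$ with $\theta<\nu<\kappa$ and $\cf(\nu)\neq\theta$, there is an admissible $\nu$-rich sequence. If $\kappa$ is a limit cardinal, there is an admissible $\kappa$-rich sequence.
\end{claim}

\begin{proof}
Apply Lemma \ref{absorb_lemma} to a witness to $(*)_\theta$. Suppose that none of the resulting sequences $\vec C^i$ has the desired richness, and let $A_i$ be a counterexample for $\vec C^i$. Extend $\langle A_i\mid i<\theta\rangle$ to a list. Let $H$ be the unbounded set of $\alpha$ that serve all $i<\theta$ with respect to the original sequence.

Choose $\delta\in\Lim$ with $|H\cap\delta|=\nu$. For the second assertion, instead choose a cardinal $\delta<\kappa$ of cofinality $\theta^+$ with $\otp(H\cap\delta)=\delta$, and put $\nu=\delta$. Since $\theta<\nu$ and $\cf(\nu)\neq\theta$, a set of size $\nu$ is not the union of an increasing $\theta$-sequence of smaller sets. So $|H^\delta_i|=\nu$ for some $i<\theta$. Each $\alpha\in H^\delta_i$ serves $i$, so, by \eqref{inherit}, it is a limit of points of $\nacc(C^i_\delta)\cap A_i$. Thus $|\nacc(C^i_\delta)\cap A_i|\geq\nu$, contrary to the choice of $A_i$.
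\end{proof}

A $\boxtimes^-(\kappa)$-sequence is $\omega$-rich, so $(*)_\omega$ holds by Lemma \ref{rich_lemma}. If $\kappa$ is a limit cardinal, or if $\kappa=\lambda^+$ with $\cf(\lambda)>\omega$, then the claim with $\theta=\omega$ gives an admissible $\kappa$-rich sequence. If $\kappa=\lambda^+$ and $\cf(\lambda)=\omega$, then $\lambda>\omega_1$. The claim with $(\theta,\nu)=(\omega,\omega_1)$ and Lemma \ref{rich_lemma} then give $(*)_{\omega_1}$, and the claim with $(\theta,\nu)=(\omega_1,\lambda)$ gives an admissible $\kappa$-rich sequence. In every case, Lemma \ref{rich_lemma} yields $(*)_\kappa$.
\end{proof}

\begin{theorem} \label{spread_thm}
Suppose $\diamondsuit(\kappa)$ holds, there is an admissible $\boxtimes^-(\kappa)$-sequence, and $\theta<\kappa$ is an infinite regular cardinal. Then there are admissible sequences $\vec C^i$, for $i<\theta$, such that, for every stationary $S\subseteq S^\kappa_{\neq\theta}$, $\vec C^i$ is a $\xd(S)$-sequence for all sufficiently large $i<\theta$.
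\end{theorem}

\begin{proof}
By Lemma \ref{star_lemma}, fix a witness $(\vec C,\vec\ell)$ to $(*)_\kappa$. Each ordinal is uniquely of the form $\theta\cdot j+i$ with $i<\theta$. Obtain $\langle\vec C^i\mid i<\theta\rangle$ by applying Lemma \ref{absorb_lemma} to $\vec C$, with each label $\theta\cdot j+i$ replaced by $i$.

Fix $S$, and suppose that the set $I$ of $i<\theta$ for which $\vec C^i$ is not a $\xd(S)$-sequence is unbounded in $\theta$. For $i\in I$, let $\langle A^i_j\mid j<\kappa\rangle$ be a counterexample. For $i\in\theta\setminus I$, let $A^i_j=\kappa$. Form a single list by setting $A_{\theta\cdot j+i}=A^i_j$. Let $H$ be the unbounded set of $\alpha$ that serve every ordinal below $\alpha$, with respect to $(\vec C,\vec\ell)$ and this list.

Choose $\delta\in S$ that is a limit of points of $H$ and is closed under $j\mapsto\theta\cdot(j+1)$. As $\cf(\delta)\neq\theta$, some $H^\delta_i$ is cofinal in $\delta$, and we may take $i\in I$. Given $j,\varepsilon<\delta$, pick $\alpha\in H^\delta_i$ above both $\varepsilon$ and $\theta\cdot j+i$. Since $\alpha$ serves $\theta\cdot j+i$, there is $\gamma>\varepsilon$ in $\nacc(C_\alpha)\cap A^i_j$ whose new label is $i$. By \eqref{inherit}, $\gamma\in\nacc(C^i_\delta)$. Hence $C^i_\delta$ hits $A^i_j$ for all $j<\delta$, which is a contradiction.
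\end{proof}

Theorem \ref{upgrade_thm} follows by applying Theorem \ref{spread_thm} with $\theta=\omega$ and with $\theta=\omega_1$, since every stationary set has stationary intersection with $S^\kappa_{\neq\omega}$ or with $S^\kappa_{\neq\omega_1}$.

\begin{proof}[Proof of Theorem \ref{main_thm}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Assume (1). Then $\diamondsuit(\kappa)$ holds by Fact \ref{diamond_fact}(1), and $\boxtimes^-(\kappa)$ holds by Theorem \ref{attempt_thm} with $\chi=2$. Theorem \ref{upgrade_thm} gives (3), and Theorem \ref{br_thm}(2) gives the tree.
\end{proof}

Since $\square(\kappa)$ holds unless $\kappa$ is weakly compact in $L$ (see \cite{todorcevic}), we obtain the following.

\begin{corollary}
If $\lambda$ is uncountable, $2^\lambda=\lambda^+$, and there is no uniformly coherent $\lambda^+$-Souslin tree, then $\lambda^+$ is weakly compact in $L$.
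\end{corollary}

\section{Guessing at consecutive points} \label{xbox_sect}

In this section, we prove Theorem \ref{xbox_thm}. The implication $(3)\Rightarrow(1)$ is trivial. The proof of $(1)\Rightarrow(2)$ uses the same set as the proof in \cite{lh} that $\boxtimes(\kappa)$ refutes $\Refl(S^\kappa_\omega)$.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $\vec C$ be a $\boxtimes(\kappa)$-sequence, and let $E\subseteq S^\kappa_\omega$ be the set of $\beta\in\Lim$ for which $\acc(C_\beta)$ is bounded in $\beta$. For $\beta\in E$, let $D_\beta$ be a cofinal subset of $\beta$ of order type $\omega$. For $\beta\in\Lim\setminus E$, let $D_\beta=\acc(C_\beta)$. Then $\vec D$ is coherent and avoids $E$.

Let $\langle Z_\gamma\mid\gamma<\kappa\rangle$ be a $\diamondsuit(\kappa)$-sequence. For $\delta\in E$, there is at most one $Y\subseteq\delta$ such that $Z_\gamma=Y\cap\gamma$ for all large $\gamma\in C_\delta$. Let $Y_\delta$ be this set if it exists, and let it be empty otherwise. Given $Y\subseteq\kappa$ and a club $K$, let $A=\{\gamma\in K\mid Z_\gamma=Y\cap\gamma\}$. There are $\alpha<\beta$ with $\suc_\omega(C_\beta\setminus\alpha)\subseteq A$. Let $\delta=\sup(\suc_\omega(C_\beta\setminus\alpha))$. Since $C_\delta=C_\beta\cap\delta$, we have $\delta\in E\cap K$ and $Y_\delta=Y\cap\delta$. So $\diamondsuit(E)$ holds.
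\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Clearly $\diamondsuit(\kappa)$ holds. Fix a stationary $S$. By Fact \ref{diamond_fact}(2), we may shrink $E$ and $S$ so that they are disjoint. In a coherent sequence avoiding $E$, the clubs at points $\beta\in E$ can be replaced by arbitrary cofinal subsets of order type $\omega$. Choosing these inside the sets given by $\diamondsuit(E)$ whenever possible, we get a $\boxtimes^-(\kappa)$-sequence that avoids $E$. Now apply Theorem \ref{spread_thm} with the second meaning of admissibility. After shrinking $E$ again, we have a $\xd(S)$-sequence $\vec C$ that avoids $E$, and $\diamondsuit(E)$ still holds. Fix subsets $t_\beta,Z_\beta\subseteq\beta$, for $\beta\in E$, such that, for all $t,Z\subseteq\kappa$, there are stationarily many $\beta\in E$ with $(t_\beta,Z_\beta)=(t\cap\beta,Z\cap\beta)$.

We define a coherent sequence $\vec D$ by recursion. A \emph{stem} is a closed set $t\subseteq\kappa$ with a largest element such that $t\cap\alpha=D_\alpha$ for all $\alpha\in\acc(t)$. Whether $t$ is a stem depends only on the $D_\alpha$ with $\alpha\leq\max(t)$.

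\textbf{Case 1: $\beta\in E$.} If $t_\beta$ is a stem and $Z_\beta$ is cofinal in $\beta$, let $D_\beta=t_\beta\cup y$, where $y\subseteq Z_\beta\setminus(\max(t_\beta)+1)$ is cofinal in $\beta$ and has order type $\omega$. Otherwise, let $D_\beta$ be any cofinal subset of $\beta$ of order type $\omega$.

\textbf{Case 2: $\beta\notin E$.} Let $D_\beta$ be the union of the following end-extending stems $u_\gamma$, for $\gamma\in C_\beta$, where $\max(u_\gamma)=\gamma$.
\begin{itemize}
\item If $\gamma=\min(C_\beta)$, let $u_\gamma=\{\gamma\}$.
\item Suppose $\gamma$ is any other element of $\nacc(C_\beta)$. If $\gamma\in E$ and there is $\alpha\in E\cap\gamma$ such that $D_\alpha$ end-extends $u_{\gamma^-}$ and $D_\alpha\setminus u_{\gamma^-}\subseteq Z_\gamma$, let $u_\gamma=D_\alpha\cup\{\alpha,\gamma\}$ for the least such $\alpha$. Otherwise, let $u_\gamma=u_{\gamma^-}\cup\{\gamma\}$.
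\item If $\gamma\in\acc(C_\beta)$, let $u_\gamma=\{\gamma\}\cup\bigcup_{\rho\in C_\beta\cap\gamma}u_\rho$.
\end{itemize}
In the last item, $\gamma\notin E$ and $C_\gamma=C_\beta\cap\gamma$, so $D_\gamma$ was built from the same stems $u_\rho$. Thus $u_\gamma=D_\gamma\cup\{\gamma\}$ is indeed a stem. It follows that coherence is maintained in both cases.

Let $A\subseteq\kappa$ be cofinal. By Case 1, for every stem $t$ there is $\alpha(t)\in E$ such that $D_{\alpha(t)}$ end-extends $t$ and $D_{\alpha(t)}\setminus t\subseteq A$. Every stem is finite or is the union of some $D_\alpha$ and a finite set, so fewer than $\kappa$ stems have any given maximum. Hence the set
\[
G(A)=\{\gamma\in E\mid Z_\gamma=A\cap\gamma\text{, and }\alpha(t)<\gamma\text{ for every stem }t\subseteq\gamma\}
\]
is stationary. If $\beta\notin E$, $\gamma\in\nacc(C_\beta)\cap G(A)$, and $\gamma>\min(C_\beta)$, then Case 2 ensures that $\suc_\omega(D_\beta\setminus\gamma^-)\subseteq A$. Given a list $\vec A$, choose $\beta\in S$ such that $C_\beta$ hits $G(A_j)$ for all $j<\beta$. As $\beta\notin E$, this $\beta$ is as required in the definition of $\boxtimes(S)$.
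\end{proof}

It is standard that $\square_\lambda$ gives a coherent sequence avoiding a stationary subset of $S^{\lambda^+}_\omega$. Fact \ref{diamond_fact}(1) therefore yields the following corollary. For singular $\lambda$, its last assertion is due to Brodsky and Rinot \cite{br1}.

\begin{corollary}
Suppose $\cf(\lambda)>\omega$ and $2^\lambda=\lambda^+$. Then $\boxtimes(\lambda^+)$ holds if and only if some coherent sequence avoids a stationary subset of $S^{\lambda^+}_\omega$. In particular, $\square_\lambda$ implies $\boxtimes(\lambda^+)$.
\end{corollary}

\section{Guessing on a club}

We first show that the number $\aleph_1$ in Theorem \ref{main_thm} is optimal. When $\kappa=\lambda^+$, the forcing below preserves $\GCH+\square_\lambda$.

\begin{proposition} \label{cohen_prop}
Suppose $\kappa^{<\kappa}=\kappa$. After forcing with $\mathrm{Add}(\kappa,\kappa^+)$, for every countable set of coherent sequences there is a stationary $S\subseteq S^\kappa_\omega$ such that none of them is a $\boxtimes^-(S)$-sequence.
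\end{proposition}

\begin{proof}
Sequences with threads can be ignored, so suppose we are given $\square(\kappa)$-sequences $\vec C^n$, for $n<\omega$. By the $\kappa^+$-c.c., we may factor the forcing and assume that $\langle\vec C^n\mid n<\omega\rangle$ lies in the ground model. Conditions are partial functions from $\kappa^+\times\kappa$ to $2$ of size less than $\kappa$. Let $\dot A$ name the cofinal set of $\alpha$ such that the generic function has value $1$ at $(0,\alpha)$. Given a condition $p_0$ and a name $\dot K$ for a club, it suffices to find $\delta\in S^\kappa_\omega$ and $q\leq p_0$ forcing that $\delta\in\dot K$ and that no $C^n_\delta$ hits $\dot A$.

Fix a continuous increasing $\kappa$-chain of elementary submodels $M$ of some large $H(\Theta)$, each of size less than $\kappa$ and containing the forcing, $p_0$, and $\dot K$. Arrange that the sets $M\cap\kappa$ form a strictly increasing sequence of ordinals, and let $D$ be the club of these ordinals. By Lemma \ref{amenable_lemma}(2), there are $\delta\in S^\kappa_\omega$ and an increasing sequence $\langle\delta_k\mid k<\omega\rangle$, cofinal in $\delta$, with $\delta_k\in D\setminus\bigcup_{n\leq k}C^n_\delta$. Let $M_k$ be the model with $M_k\cap\kappa=\delta_k$, and let $\varepsilon_k=\sup(\delta_k\cap\bigcup_{n\leq k}C^n_\delta)<\delta_k$.

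Suppose $k>0$ and $p_{k-1}\in M_{k-1}$ is given, so that $\dom(p_{k-1})\subseteq M_{k-1}$. Working in $M_k$, extend $p_{k-1}$ by giving the value $0$ to every $(0,\alpha)$ with $\delta_{k-1}\leq\alpha\leq\varepsilon_k$. Extend further to some $p_k\in M_k$ that forces an ordinal in $(\delta_{k-1},\delta_k)$ into $\dot K$. Then $q=\bigcup_kp_k$ forces that $\delta\in\dot K$ and that $\dot A\cap C^n_\delta\subseteq\delta_n$ for every $n$.
\end{proof}

We now prove Theorem \ref{mahlo_thm}. If $\Refl(S^{\aleph_2}_\omega)$ holds, then $\square_{\aleph_1}$ fails, so $\aleph_2$ is Mahlo in $L$ by \cite{jensen}. For the converse, we combine the iteration of Harrington and Shelah \cite{hs} with the generic square sequence and thread used in \cite{lh}. The thread will allow the iteration also to destroy the sets on which guessing fails.

Assume that $\GCH$ holds in $V$ and that $\kappa$ is Mahlo. Let $G$ be $\mathrm{Coll}(\omega_1,<\kappa)$-generic over $V$. In $V[G]$, we recursively define posets $\bb Q_\eta$, for $\eta\leq\kappa^+$, and $\bb Q_\eta$-names $\dot S_\eta$ for subsets of $\Lim$, for $\eta<\kappa^+$. A condition in $\bb Q_\eta$ is a pair $(s,r)$ such that:
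\begin{enumerate}
\item $s=\langle C^s_\beta\mid\beta\in\Lim,\ \beta\leq\gamma^s\rangle$ is a coherent sequence of clubs, where $\gamma^s\in\Lim$;
\item $r$ is a function with $\dom(r)\in[\eta]^{<\kappa}$;
\item for each $\xi\in\dom(r)$, $r(\xi)$ is a nonempty closed bounded subset of $\kappa$, and $(s,r\restriction\xi)$ forces in $\bb Q_\xi$ that $r(\xi)\cap\dot S_\xi=\emptyset$.
\end{enumerate}
A condition is extended by end-extending $s$ and the sets $r(\xi)$ and by enlarging $\dom(r)$. Thus $\bb Q_0$ is the usual forcing that adds a coherent sequence $\vec C$, and $\bb Q_\xi$ is a complete suborder of $\bb Q_\eta$ for $\xi<\eta$. Since successor ordinals can always be added to $r(\xi)$, coordinate $\xi$ adds a club disjoint from $\dot S_\xi$. Each $\dot S_\xi$ will be of one of two types.
\begin{enumerate}
\item[(I)] $\dot S_\xi$ is forced to be a subset of $(S^\kappa_\omega)^{V[G]}$ that reflects at no point of $(S^\kappa_{\omega_1})^{V[G]}$.
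\item[(II)] There is a $\bb Q_\xi$-name $\dot A_\xi$ for a cofinal subset of $\kappa$ such that $\dot S_\xi$ is forced to be $\{\beta\in\Lim\mid C_\beta\text{ does not hit }\dot A_\xi\}$.
\end{enumerate}

For $\eta<\kappa^+$, the poset $\bb Q_\eta$ has size $\kappa$. Two conditions with the same $s$ whose functions agree on their common domain are compatible, so $\bb Q_{\kappa^+}$ is $\kappa^+$-c.c.\ by the $\Delta$-system lemma. Hence every $\kappa$-sequence of ordinals in the final model appears at some stage below $\kappa^+$. By the usual bookkeeping, we arrange that every nice name $\dot X$ for a subset of $\kappa$ is treated at two later stages. At one, of type (I), $\dot S_\xi$ names $\dot X$ if $\dot X$ is as in (I), and names $\emptyset$ otherwise. At the other, of type (II), $\dot A_\xi$ names $\dot X$ if $\dot X$ is cofinal, and names $\kappa$ otherwise.

\begin{lemma} \label{dist_lemma}
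In $V[G]$, for every $\eta<\kappa^+$, the intersection of $\aleph_1$ dense open subsets of $\bb Q_\eta$ is dense.
\end{lemma}

\begin{proof}
We argue by induction on $\eta$. Fix $q\in\bb Q_\eta$ and dense open sets $\langle O_k\mid k<\omega_1\rangle$. Since $\kappa$ is Mahlo, there is in $V$ a model $M\prec H(\Theta)$, for some large regular $\Theta$, such that $\alpha=M\cap\kappa$ is inaccessible, $|M|=\alpha$, and ${}^{<\alpha}M\subseteq M$. We can require that $M$ contain $\eta$ and names for the iteration, for $q$, and for $\langle O_k\mid k<\omega_1\rangle$. Let $N$ be the transitive collapse of $M$, let $G_\alpha=G\cap\mathrm{Coll}(\omega_1,<\alpha)$, and let $W=V[G_\alpha]$. The inverse of the collapse lifts to an elementary embedding $j:N[G_\alpha]\to H(\Theta)^{V[G]}$ with critical point $\alpha$ and $j(\alpha)=\kappa$. In $W$, we have $\alpha=\aleph_2$, and $N[G_\alpha]$ is closed under $\omega_1$-sequences.

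We mark preimages under $j$ with bars. Thus we have posets $\bar{\bb Q}_\xi$, for $\xi\leq\bar\eta$, with $j(\bar{\bb Q}_\xi)=\bb Q_{j(\xi)}$, and corresponding names $\bar S_\xi$ and $\bar A_\xi$. If $(s,r)\in\bar{\bb Q}_{\bar\eta}$, then $j(s,r)=(s,r\circ j^{-1})$. By the closure of $N[G_\alpha]$, the definition of $\bar{\bb Q}_\xi$ from the names $\bar S_\zeta$ gives the same poset in $W$.

In $W$, let $\bb U_\xi$ consist of the triples $(s,r,t)$ such that $(s,r)\in\bar{\bb Q}_\xi$ and $t\leq\gamma^s$ is a nonzero limit ordinal. Put $(s',r',t')\leq(s,r,t)$ if $(s',r')\leq(s,r)$ and $t\in\acc(C^{s'}_{t'})\cup\{t'\}$. The natural maps from $\bb U_\xi$ to $\bar{\bb Q}_\xi$, and to $\bb U_\zeta$ for $\zeta<\xi$, are projections. Every extension of $(s,r)$ can be paired with $t$. So, if $(s,r,t)$ forces an ordinal out of $\bar S_\xi$, then $(s,r)$ already does.

Given $(s,r,t)\in\bb U_\xi$ and $a\in[t,\gamma^s]$, we get an extension $(s',r,\gamma^{s'})$ by setting
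\begin{equation} \label{jump}
\gamma^{s'}=\gamma^s+\omega,\qquad C^{s'}_{\gamma^{s'}}=C^s_t\cup\{t,a\}\cup\{\gamma^s+n\mid n<\omega\}.
\end{equation}
It follows that a filter $h$ that is $\bb U_\xi$-generic over $W$ gives a club $T^h=\bigcup\{C^s_t\mid(s,r,t)\in h\}$ in $\alpha$ that threads the generic sequence. Moreover, $T^h$ hits $\bar A^h_\zeta$ for every $\zeta\leq\xi$ of type (II). To see this, first extend $(s,r)$, keeping $t$ fixed, so that an arbitrarily large $a>t$ is forced into $\bar A_\zeta$ and $a\leq\gamma^s$. Then apply \eqref{jump}.

\begin{claim} \label{master_claim}
If $\xi\leq\bar\eta$ and $h\in V[G]$ is $\bb U_\xi$-generic over $W$, then $\{j(s,r)\mid(s,r,t)\in h\}$ has a lower bound $q^h\in\bb Q_{j(\xi)}$.
\end{claim}

\begin{proof}
Let $s^*$ be the union of the first coordinates of members of $h$, with $C^{s^*}_\alpha=T^h$ added on top. For $\zeta<\xi$, let $r^*(j(\zeta))$ consist of $\alpha$ together with the club in $\alpha$ that $h$ adds at coordinate $\zeta$. We verify clause (3) for $q^h=(s^*,r^*)$ at $j(\zeta)$, by induction on $\zeta$.

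The condition $(s^*,r^*\restriction j(\zeta))$ extends $j(s,r\restriction\zeta)$ for all $(s,r,t)\in h$. By elementarity, it forces that $r^*(j(\zeta))\cap\alpha$ is disjoint from $\dot S_{j(\zeta)}$. It also forces $\alpha\notin\dot S_{j(\zeta)}$. For type (I), this is because $\cf(\alpha)=\omega_1$ in $V[G]$. For type (II), it is because the condition forces $\dot A_{j(\zeta)}\cap\alpha=\bar A^h_\zeta$, and $T^h$ hits this set.
\end{proof}

We use the standard absorption property of the Levy collapse (see \cite[Section 14]{cummings}). Suppose that, in $W$, $\bb U$ is a poset of size at most $\alpha$ with a countably closed dense subset, and let $u\in\bb U$. Then there is $h\in V[G]$, $\bb U$-generic over $W$ and containing $u$, such that $V[G]$ is an extension of $W[h]$ by countably closed forcing.

\begin{claim} \label{closed_claim}
In $W$, for every $\xi\leq\bar\eta$:
\begin{enumerate}
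\item[(a)] $\bb U_\xi$ has a dense subset in which every decreasing sequence of length less than $\alpha$ has a lower bound;
\item[(b)] if $\xi<\bar\eta$, there is a $\bb U_\xi$-name $\dot K_\xi$ for a club in $\alpha$ disjoint from $\bar S_\xi$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $\xi$. Let $\bb U^*_\xi$ be the set of $(s,r,t)\in\bb U_\xi$ such that $t=\gamma^s$ and, for all $\zeta\in\dom(r)$, the condition $(s,r\restriction\zeta,t)$ forces $\max(r(\zeta))\in\dot K_\zeta$.

Suppose $\langle(s_k,r_k,t_k)\rangle$ is a decreasing sequence in $\bb U^*_\xi$ of length less than $\alpha$. Let $t=\sup_kt_k$. Let $s=\bigcup_ks_k$, with $C^s_t=\bigcup_kC^{s_k}_{t_k}$ added if $t$ is not attained. For $\zeta\in\bigcup_k\dom(r_k)$, let $r(\zeta)$ be the closure of $\bigcup_kr_k(\zeta)$. By induction on $\zeta$, the triple $(s,r\restriction\zeta,t)$ is a condition below every $(s_k,r_k\restriction\zeta,t_k)$. It therefore forces $\max(r(\zeta))\in\dot K_\zeta$, and so $(s,r\restriction\zeta)$ forces $r(\zeta)\cap\bar S_\zeta=\emptyset$. Hence $(s,r,t)$ is a lower bound in $\bb U^*_\xi$.

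For density, fix $u=(s,r,t)\in\bb U_\xi$. If $\xi=0$, use \eqref{jump}. If $u\in\bb U_\zeta$ for some $\zeta<\xi$, use the induction hypothesis. Two cases remain.

If $\xi=\zeta+1$, extend $u\restriction\zeta$ to a member of $\bb U^*_\zeta$ that forces some $\rho>\max(r(\zeta))$ into $\dot K_\zeta$, and put $r(\zeta)\cup\{\rho\}$ at coordinate $\zeta$.

If $\xi$ is a limit, then $\nu=\cf(\xi)<\alpha$. Fix an increasing continuous sequence $\langle\xi_k\mid k\leq\nu\rangle$ with $\xi_\nu=\xi$, and build decreasing conditions $u_k\in\bb U^*_{\xi_k}$ with $u_k\leq u\restriction\xi_k$. At a successor step, attach $r\restriction[\xi_k,\xi_{k+1})$ to $u_k$ and use the density of $\bb U^*_{\xi_{k+1}}$. At a limit step, take the lower bound constructed above. Then $u_\nu\leq u$, which proves (a).

We turn to (b). Suppose $\xi$ is of type (II), and let $h$ be generic. By (a), $\alpha$ is regular in $W[h]$, so the limit points of $\nacc(T^h)\cap\bar A^h_\xi$ form a club in $\alpha$. Each such point $\beta$ has $C_\beta=T^h\cap\beta$ and thus lies outside $\bar S^h_\xi$.

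Suppose $\xi$ is of type (I) and some $u\in\bb U_\xi$ forces that $\bar S_\xi$ is stationary in $\alpha$. By (a), we can take $h\ni u$ as in the absorption property. Countably closed forcing preserves stationary sets of ordinals of countable cofinality, so $\bar S^h_\xi$ is stationary in $\alpha$ in $V[G]$. Since $j(\xi)<\eta$, the outer induction hypothesis implies that $\bb Q_{j(\xi)}$ adds no subsets of $\alpha$. But $q^h$ forces $\dot S_{j(\xi)}\cap\alpha=\bar S^h_\xi$. So $q^h$ forces that $\dot S_{j(\xi)}$ reflects at $\alpha$, contrary to (I).
\end{proof}

By Claim \ref{closed_claim} and absorption, there is $h\in V[G]$ that is $\bb U_{\bar\eta}$-generic over $W$ and whose projection to $\bar{\bb Q}_{\bar\eta}$ contains $\bar q$. This projection meets every $\bar O_k$. So the condition $q^h$ of Claim \ref{master_claim} extends $q$ and lies in every $O_k$.
\end{proof}

By Lemma \ref{dist_lemma} and the chain condition, $\bb Q_{\kappa^+}$ adds no $\omega_1$-sequences of ordinals and preserves all cardinals of $V[G]$. Counting nice names shows that it preserves $\GCH$. Work in the final model, where $\kappa=\aleph_2$. A subset of $S^\kappa_\omega$ that does not reflect is also non-reflecting in each intermediate model containing it, so a stage of type (I) has made it non-stationary. Thus $\Refl(S^\kappa_\omega)$ holds. For every cofinal $A\subseteq\kappa$, a stage of type (II) has ensured that $C_\beta$ hits $A$ for club many $\beta$. Thus $\vec C$ is a $\boxtimes^-(\NS^+_\kappa)$-sequence, and Theorem \ref{mahlo_thm} is proved.

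\begin{thebibliography}{99}

\bibitem{br1}
A.~M. Brodsky and A.~Rinot, \emph{A microscopic approach to Souslin-tree constructions, Part I}, Ann. Pure Appl. Logic \textbf{168} (2017), 1949--2007.

\bibitem{br_dist}
A.~M. Brodsky and A.~Rinot, \emph{Distributive Aronszajn trees}, Fund. Math. \textbf{245} (2019), 217--291.

\bibitem{br_forcing}
A.~M. Brodsky and A.~Rinot, \emph{More notions of forcing add a Souslin tree}, Notre Dame J. Form. Log. \textbf{60} (2019), 437--455.

\bibitem{br2}
A.~M. Brodsky and A.~Rinot, \emph{A microscopic approach to Souslin-tree construction, Part II}, Ann. Pure Appl. Logic \textbf{172} (2021), 102904.

\bibitem{cummings}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, pp.~775--883.

\bibitem{hs}
L.~Harrington and S.~Shelah, \emph{Some exact equiconsistency results in set theory}, Notre Dame J. Formal Logic \textbf{26} (1985), 178--188.

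\bibitem{hry}
Y.~Hayut, A.~Rinot, and Z.~You, \emph{More notions of forcing add a square}, preprint, arXiv:2607.23637, 2026.

\bibitem{jensen}
R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{kanamori}
A.~Kanamori, \emph{The higher infinite}, second ed., Springer, 2003.

\bibitem{lh}
C.~Lambie-Hanson, \emph{Aronszajn trees, square principles, and stationary reflection}, Math. Log. Q. \textbf{63} (2017), 265--281; arXiv:1605.05489.

\bibitem{lhl}
C.~Lambie-Hanson and P.~L\"ucke, \emph{Squares, ascent paths, and chain conditions}, J. Symb. Log. \textbf{83} (2018), 1512--1538.

\bibitem{lhr}
C.~Lambie-Hanson and A.~Rinot, \emph{Reflection on the coloring and chromatic numbers}, Combinatorica \textbf{39} (2019), 165--214.

\bibitem{rinot_gch}
A.~Rinot, \emph{Higher Souslin trees and the GCH, revisited}, Adv. Math. \textbf{311} (2017), 510--531.

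\bibitem{rinot_regular}
A.~Rinot, \emph{Souslin trees at successors of regular cardinals}, Math. Log. Q. \textbf{65} (2019), 200--204.

\bibitem{rinot_ideal}
A.~Rinot, \emph{On the ideal $J[\kappa]$}, Ann. Pure Appl. Logic \textbf{173} (2022), 103055.

\bibitem{shelah}
S.~Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.

\bibitem{todorcevic}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}

\end{document}
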